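\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}[1]{\mathcal B^{-#1}_\infty}
\newcommand{\CM}{\mathcal C_M}
\newcommand{\Cg}{\mathcal C^\gamma_M}
\newcommand{\W}{\mathbf W}
\newcommand{\Y}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of Global Well-Posedness for Wick Renormalized Stochastic Quantization Equations on Rough Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

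\begin{document}
\maketitle

\begin{abstract}
\noindent Chen and Yang recently solved the Wick renormalized $\Phi^{n+1}$ equation on compact metric measure spaces with sub-Gaussian heat kernels, and constructed an invariant measure. We give a short, self-contained proof of their theorem from three elementary bounds on the heat semigroup. A telescoping sum replaces the paraproduct and the analysis of energy measures. In place of the energy method, we add a large, solution-dependent mass to both sides of the mild equation. This also removes the extra condition that they need for global solutions: for odd $n\ge3$, global solutions and invariant measures exist throughout the range of their local theory.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the $\Phi^{n+1}$ equation
\begin{equation}\label{eq:phi}
\partial_t\phi=-L\phi-\phi-\phi^n+\xi
\end{equation}
on a compact metric measure space, where $-L$ generates a diffusion and $\xi$ is space-time white noise. This is the Langevin dynamics that Parisi and Wu \cite{PW} attached to a scalar Euclidean field theory. When the spectral dimension is at least two, $\phi$ is only a distribution and $\phi^n$ has to be renormalized.

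On the two-dimensional torus, Da Prato and Debussche \cite{DPD} did this by subtracting the solution of the linear equation. Global bounds on the remainder were later obtained from $L^p$ energy estimates \cite{MW,TW}. More singular equations are treated by regularity structures \cite{Hai} or paracontrolled calculus \cite{GIP}. Bailleul and Bernicot \cite{BB} built the latter from a heat semigroup with Gaussian bounds.

Chen and Yang \cite{CY} carried the Da Prato--Debussche method to spaces with sub-Gaussian heat kernels, such as products of fractals. We know of no other proof of their result. On these spaces the domain of $L$ need not be an algebra, and energy measures may be singular. Chen and Yang deal with this by developing a scale of Besov spaces and a paraproduct, whose resonant part they control through the cutoff Sobolev and Caccioppoli inequalities. For global existence they apply the energy method to a mollified equation, using duality, interpolation and Sobolev inequalities. That step costs an extra condition on the parameters, and they list its removal among their future directions.

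We show that this machinery can be avoided. Two observations do most of the work.

First, the commutator of the semigroup at time $t$ with a $\gamma$-H\"older function has size $t^{\gamma/d_w}$, where $d_w$ is the walk dimension. Summing over dyadic times gives the product estimate in a few lines (Proposition \ref{prop:product}).

Second, suppose that the remainder satisfies $|v|\le R$, and add $\lambda v$ to both sides of its equation, with $\lambda=nR^{n-1}$. For odd $n$ we have $|\lambda v-v^n|\le(1-\frac1n)\lambda R$, while Duhamel's formula gains a factor $\lambda^{-1}$. The noise terms are of lower order in $R$. So the triangle inequality improves $R$ by a fixed factor, and this forces the solution to come down from infinity (Lemma \ref{lem:gain}).

Both observations have antecedents. The dyadic sum is the simplest case of the semigroup proof of the reconstruction theorem by Otto and Weber \cite{OW}; see also \cite{MoW,Hos}. We only note that it needs nothing beyond a moment bound on the kernel. Working at a scale set by the size of the solution is an idea of Moinat and Weber \cite{MoW}, who combine it with the maximum principle. Upgrading a fixed gain on one short window to a global bound is the scheme of Chevyrev and Gubinelli \cite{CG}, who obtain the gain on Euclidean domains by comparison with the deterministic equation. Adding a linear term to make a nonlinearity monotone is classical \cite{Sat}. Our contribution is to use this last device in a scale-dependent H\"older norm, where it controls small and large scales in one inequality and $L$ is never applied to the solution. The probabilistic parts follow the usual outline of \cite{DPD,TW,CY}, with some shortcuts. No result of \cite{CY} is used in the proofs.

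\subsection{Assumptions and Main Results}

Let $(M,d)$ be a compact metric space and $\mu$ a finite Borel measure with full support. Write $\CM$ for the continuous functions on $M$. Let $L$ be a non-negative self-adjoint operator on $L^2(\mu)$ such that $P_t=e^{-tL}$ has a symmetric, non-negative, continuous kernel $p_t(x,y)$. Our standing hypothesis is the one in \cite{CY}.

\begin{assumption}\label{A}
There are $d_h\ge d_w\ge2$, $\Theta\in(0,1]$ and $c_1,c_2,c_3>0$ such that, with $\Phi(u)=\exp(-u^{d_w/(d_w-1)})$, $t\in(0,1]$ and $r=t^{1/d_w}$,
\begin{gather}
r^{-d_h}\Phi\big(c_1d(x,y)/r\big)\lesssim p_t(x,y)\lesssim r^{-d_h}\Phi\big(c_2d(x,y)/r\big),\label{HK}\\
|p_t(x,y)-p_t(x',y)|\lesssim\big(d(x,x')/r\big)^\Theta r^{-d_h}\Phi\big(c_3d(x,y)/r\big)\quad\text{if }d(x,x')\le r.\label{HC}
\end{gather}
Moreover $P_t1=1$ for all $t>0$.
\end{assumption}

We absorb the mass term into the semigroup by setting $S_t=e^{-t}P_t$, with kernel $q_t=e^{-t}p_t$. For $\sigma>0$, let $\B\sigma$ be the completion of $\CM$ under
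\begin{equation}\label{eq:norm}
\|h\|_{-\sigma}=\sup_{0<t\le1}t^{\sigma/d_w}\|S_th\|_\infty .
\end{equation}
This is the Besov space of \cite[Definition 1.3]{CY}. Indeed, the choice $k=0$ is allowed there at negative regularity, and the test functions used there are dense in $\CM$ because they include every $P_tf$ with $f\in\CM$.

Let $Y$ be the stationary solution of $\partial_tY=-LY-Y+\xi$, and let $Y^{:k:}$ be its Wick powers, with $Y^{:0:}=1$. Equation \eqref{eq:phi} is interpreted as $\phi=Y+v$, where
\begin{equation}\label{eq:v}
v_t=S_tv_0-\int_0^tS_{t-s}\sum_{k=0}^n\binom nk v_s^{n-k}\,Y_s^{:k:}\dd s,\qquad v_0=\phi_0-Y_0 .
\end{equation}
Definition \ref{def:solution} specifies the class of solutions. In the language of \cite{CY}, the parameters are in the \emph{Da Prato--Debussche (DPD) regime} if $Y$ exists for all times and \eqref{eq:v} has a local solution for each $\phi_0$ in the Besov space of $Y$. Put $\alpha_0=(d_h-d_w)/2$, and read a fraction with denominator zero as $+\infty$.

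\begin{theorem}\label{thm:main}
Let Assumption \ref{A} hold, and let $n\in\N$ satisfy
\begin{equation}\label{eq:dpd}
n<\frac12\,\frac{d_h+d_w}{d_h-d_w}\qquad\text{and}\qquad n<\frac{2\Theta}{d_h-d_w}+1 .
\end{equation}
Fix any $\beta\in(\alpha_0,d_w/n)$.
\begin{enumerate}
\item[(i)] Almost surely, $Y\in\mathcal C(\R;\B\beta)$, its Wick powers up to order $n$ exist, and \eqref{eq:v} has a unique local solution for every $\phi_0\in\B\beta$. Thus $(d_h,d_w,\Theta,n)$ is in the DPD regime.
\end{enumerate}
If in addition $n\ge3$ is odd, then the following hold.
\begin{enumerate}
\item[(ii)] Almost surely the solution is global, $v_t$ is a H\"older continuous function for all $t>0$, and
\[
\sup_{\phi_0\in\B\beta}\ \sup_{0<t\le1}t^{\frac1{n-1}}\|v_t\|_\infty<\infty .
\]
\item[(iii)] $\phi=Y+v$ is a time-homogeneous Feller Markov process on $\B\beta$ with continuous paths. It has an invariant probability measure.
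\item[(iv)] For every $\sigma>\alpha_0$, equation \eqref{eq:phi} defines a time-homogeneous Markov process on $\B\sigma$ with an invariant probability measure. All initial conditions are allowed if $\sigma<d_w/n$; otherwise they are taken in $\B\beta$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite[Theorem 1.4]{CY}, where the global statements require the further condition
\begin{equation}\label{eq:extra}
n<\frac{d_w}{d_h-d_w}.
\end{equation}

\begin{remark}
The proof in \cite{CY} is run with one exponent below $d_w/(2n)$, so there too a large $\sigma$ is reached by embedding, with the initial condition in the smaller space. The threshold $d_w/n$ is natural, since the Euclidean cubic heat equation is ill-posed at regularity $-2/3$ and below \cite{COW}. Nevertheless, Remark \ref{rem:all} extends the transition function to the whole of $\B\sigma$ for every $\sigma$.
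\end{remark}

\subsection{Interpretations and examples}

\textit{The two conditions.} Condition \eqref{eq:dpd} is equivalent to
\begin{equation}\label{eq:dpd2}
(n-1)\alpha_0<d_w-n\alpha_0\qquad\text{and}\qquad(n-1)\alpha_0<\Theta .
\end{equation}
To be multiplied by $Y^{:n-1:}$, the remainder needs a H\"older exponent above $(n-1)\alpha_0$. The forcing term $Y^{:n:}$ allows exponents below $d_w-n\alpha_0$, and the kernel allows exponents up to $\Theta$. The a priori bound needs only the further inequality $(n-1)\alpha_0<d_w$, which is automatic.

\textit{Examples.} The square of the Vicsek set has $\Theta=1$, $d_w\approx2.465$ and $\alpha_0\approx0.232$ (see \cite{CY}), so $n=3$ and $n=5$ are covered. In general, for $\Theta=1$ and $n=3$ we obtain global solutions when $d_h<\min\{\frac75d_w,d_w+1\}$, whereas \eqref{eq:extra} also asks for $d_h<\frac43d_w$. For $d_w=2$ the threshold moves from $8/3$ to $14/5$. We do not exhibit a space in the added range, and we do not address uniqueness of the invariant measure.

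\subsection{Paper Organization}

Section \ref{sec:prelim} contains the three heat kernel bounds and the textbook facts we cite. Sections \ref{sec:spaces} and \ref{sec:product} introduce the norms and prove the product and Schauder estimates. Section \ref{sec:wick} constructs the Wick powers. Section \ref{sec:solution}, which is deterministic, solves the remainder equation. Section \ref{sec:markov} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Constants denoted by $C$ or hidden in $\lesssim$ depend only on the space, on $L$, on $n$ and on the exponents involved. Write $[f]_\gamma=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\gamma$, and let $\Cg$ be the Banach space of functions with $[f]_\gamma<\infty$. Assumption \ref{A} enters only through the next lemma and the bound $\|S_tf\|_\infty\le\|f\|_\infty$.

\begin{lemma}\label{lem:kernel}
Let $0<\gamma\le\Theta$ and $\theta>d_h/d_w-1$. Then
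\begin{align}
\int_Mq_t(x,y)\,d(x,y)^\gamma\mu(\mathrm dy)&\lesssim t^{\gamma/d_w},&&0<t\le1,\label{K1}\\
[S_tf]_\gamma&\lesssim t^{-\gamma/d_w}\|f\|_\infty,&&0<t\le1,\label{K2}\\
q_t(x,y)&\lesssim t^{-1-\theta},&&t>0.\label{K3}
\end{align}
Moreover, $(S_t)$ is strongly continuous on $\CM$.
\end{lemma}

\begin{proof}
Integrating the lower bound in \eqref{HK} over a ball gives $\mu(B(x,r))\lesssim r^{d_h}$ for $r\le1$. This also holds for $r>1$, as $\mu$ is finite. Summing over dyadic annuli, we get for each $c>0$
\[
\sup_{x\in M,\ r>0}\ \int_M\Big(1+\frac{d(x,y)}r\Big)r^{-d_h}\Phi\Big(c\,\frac{d(x,y)}r\Big)\mu(\mathrm dy)<\infty .
\]
With \eqref{HK} this gives \eqref{K1}. With \eqref{HC} it gives $|S_tf(x)-S_tf(x')|\lesssim(d(x,x')/t^{1/d_w})^\gamma\|f\|_\infty$ for $d(x,x')\le t^{1/d_w}$. For other pairs this bound is trivial, so \eqref{K2} holds. Next, \eqref{K3} follows from \eqref{HK} for $t\le1$, and from $q_t\le e^{-t}\sup p_1$ for $t\ge1$. Finally, \eqref{K1} and $P_t1=1$ give $S_tf\to f$ uniformly as $t\downarrow0$ for $f\in\Cg$, and $\Cg$ is dense in $\CM$.
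\end{proof}

In particular $q_t(\cdot,y)=S_{t-s}q_s(\cdot,y)$ is continuous in $t>0$.

Define Hermite polynomials by $e^{sx-cs^2/2}=\sum_kH_k(x,c)s^k/k!$, so that
\begin{equation}\label{eq:hermite}
H_n(x+y,c)=\sum_{k=0}^n\binom nkx^{n-k}H_k(y,c).
\end{equation}
We cite three standard results.
\begin{itemize}
\item \emph{Wiener chaos} \cite[Sections 1.1 and 1.4]{Nua}. If $X,X'$ are Wiener integrals with variances $c,c'$, then $H_k(X,c)$ lies in the $k$-th chaos and $\E[H_k(X,c)H_k(X',c')]=k!\,\E[XX']^k$. On that chaos, $\|\cdot\|_{L^p(\Omega)}\le(p-1)^{k/2}\|\cdot\|_{L^2(\Omega)}$ for $p\ge2$.
\item \emph{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. Let $X_z$ take values in a separable Banach space, with $z$ in a bounded rectangle of $\R^2$. If $\E\|X_z-X_{z'}\|^p\lesssim|z-z'|^{\zeta}$ for some $p\ge1$ and $\zeta>2$, then $X$ has a uniformly continuous modification.
\item \emph{Krylov--Bogoliubov} \cite[Section 3.1]{DPZ}. A stochastically continuous Feller semigroup $(\mathbf P_t)$ on a Polish space has an invariant probability measure if $\{\mathbf P_t(\psi,\cdot)\}_{t\ge1}$ is tight for some $\psi$.
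\end{itemize}

\section{Heat semigroup based function spaces}\label{sec:spaces}

From now on $n$ and $\beta$ are as in Theorem \ref{thm:main}. By \eqref{eq:dpd2} we may fix $\alpha\in(\alpha_0,\beta]$ and $\gamma$ with
\[
(n-1)\alpha<\gamma<\min\{\Theta,\ d_w-n\alpha\}.
\]
In units of time these exponents are $a=\alpha/d_w$, $b=\beta/d_w$ and $g=\gamma/d_w$. They satisfy
\begin{equation}\label{eq:exp}
(n-1)a<g,\qquad g+na<1,\qquad a\le b<1/n .
\end{equation}

For $\tau\in(0,1]$ we equip $\Cg$ with the norm at time scale $\tau$,
\[
|f|_\tau=\|f\|_\infty+\tau^g[f]_\gamma .
\]
Directly from the definition,
\begin{equation}\label{eq:alg}
|f_1f_2|_\tau\le|f_1|_\tau|f_2|_\tau,\qquad|f|_\tau\le|f|_{\tau'}\le(\tau'/\tau)^g|f|_\tau\quad\text{for }\tau\le\tau'.
\end{equation}
By \eqref{K2}, for $r,\tau\in(0,1]$,
\begin{equation}\label{eq:smooth}
|S_rf|_\tau\le\big(1+C(\tau/r)^g\big)\|f\|_\infty .
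\end{equation}
It will matter that the leading constant here is $1$.

The following properties of $\B\sigma$ pass from $\CM$ to the completion by density. The space is separable, and $\|h\|_{-\sigma}\le\|h\|_\infty$. Each $S_t$ with $t>0$ extends to a bounded map $\B\sigma\to\CM$, and \eqref{eq:norm} remains valid. Hence $\B\sigma\subset\B{\sigma'}$ for $\sigma\le\sigma'$. The semigroup is contractive and strongly continuous on $\B\sigma$. Writing $S_r=S_{r_0}S_{r_0}S_{r-2r_0}$ with $r_0$ small, we see that
\begin{equation}\label{eq:cont}
(r,h)\mapsto S_rh\quad\text{is continuous from }(0,\infty)\times\B\sigma\text{ to }\Cg .
\end{equation}

\section{Multiplication of distributions and a Schauder estimate}\label{sec:product}

\begin{prop}\label{prop:product}
Let $0<\sigma<\gamma$. Pointwise multiplication extends uniquely to a continuous bilinear map $\Cg\times\B\sigma\to\B\sigma$, and
\begin{equation}\label{eq:product}
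\|S_t(fh)\|_\infty\lesssim t^{-\sigma/d_w}|f|_t\,\|h\|_{-\sigma},\qquad0<t\le1 .
\end{equation}
\end{prop}

\begin{proof}
By density it suffices to prove \eqref{eq:product} for $h\in\CM$. For $u\in\CM$ and $s\le1$, \eqref{K1} gives
\begin{equation}\label{eq:comm}
|S_s(fu)(x)-f(x)S_su(x)|\le\int_Mq_s(x,y)|f(y)-f(x)||u(y)|\,\mu(\mathrm dy)\lesssim s^g[f]_\gamma\|u\|_\infty .
\end{equation}
Put $t_j=2^{-j}t$ and $F_j=S_{t-t_j}(f\,S_{t_j}h)$. Then $F_0=fS_th$, and $F_j\to S_t(fh)$ uniformly. With $s=t_{j+1}$ and $u=S_sh$ we have
\[
F_{j+1}-F_j=S_{t-t_j}\big(S_s(fu)-fS_su\big),
\]
so $\|F_{j+1}-F_j\|_\infty\lesssim t_{j+1}^{\,g-\sigma/d_w}[f]_\gamma\|h\|_{-\sigma}$. The exponent is positive, and summing over $j$ gives \eqref{eq:product}.
\end{proof}

By uniqueness of the extension, this is the product used in \cite{CY}. The next bound is the only estimate on the terms $v^{n-k}Y^{:k:}$ that we need.

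\begin{corollary}\label{cor:schauder}
Let $0\le k\le n$, $f\in\Cg$ and $h\in\B{k\alpha}$. If $k=n$, take $f=1$. If $k=0$, take $h=1$ and read its norm as $1$. Then for $r,s,\tau\in(0,1]$,
\begin{equation}\label{eq:schauder}
|S_r(fh)|_\tau\lesssim\big(1+(\tau/r)^g\big)(r\wedge s)^{-ka}\,|f|_s\,\|h\|_{-k\alpha}.
\end{equation}
\end{corollary}

\begin{proof}
Let $u=(r\wedge s)/2$. By \eqref{eq:smooth} and contractivity, the left side is at most $C(1+(\tau/r)^g)\|S_u(fh)\|_\infty$. Moreover $\|S_u(fh)\|_\infty\lesssim u^{-ka}|f|_u\|h\|_{-k\alpha}$. This is \eqref{eq:product} for $0<k<n$, and it is immediate for $k=0$ and $k=n$. Finally $|f|_u\le|f|_s$.
\end{proof}

\section{The Edwards--Wilkinson equation and its Wick powers}\label{sec:wick}

Let $\xi$ be white noise on $\R\times M$, defined on a complete probability space. For $r>0$ put
\[
G_r(x,y)=\frac12\int_r^\infty q_s(x,y)\dd s,\qquad C_\eps(x)=G_{2\eps}(x,x).
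\]
For $\eps>0$ and $t\in\R$ define
\[
Y^\eps_t(x)=\int_{-\infty}^t\int_Mq_{t-s+\eps}(x,y)\,\xi(\mathrm ds,\mathrm dy).
\]
The semigroup property gives
\begin{equation}\label{eq:cov}
\E\big[Y^\eps_t(x)\,Y^{\eps'}_{t'}(y)\big]=G_{|t-t'|+\eps+\eps'}(x,y).
\end{equation}
The variance $C_\eps$ is bounded, so $Y^\eps_t$ is an $L^2(\mu)$-valued random variable. It is in fact $\CM$-valued, because $Y_t^\eps=S_{\eps/2}Y_t^{\eps/2}$ and $S_{\eps/2}$ maps $L^2(\mu)$ into $\CM$.

A \emph{driver} on an interval $I$ is a tuple $\W=(W^1,\dots,W^n)$ with $W^k\in\mathcal C(I;\B{k\alpha})$. We put $W^0=1$ and
\[
\|\W\|_I=\max_{1\le k\le n}\ \sup_{t\in I}\|W^k_t\|_{-k\alpha}.
\]

\begin{prop}\label{prop:wick}
There is a stationary random driver $\Y=(Y,Y^{:2:},\dots,Y^{:n:})$ on $\R$ such that $S_\eps Y$ is a version of $Y^\eps$ and, almost surely, the drivers $\Y^\eps=(H_k(S_\eps Y,C_\eps))_{k=1}^n$ satisfy
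\[
\lim_{\eps\downarrow0}\|\Y^\eps-\Y\|_{[-T,T]}=0\qquad\text{for all }T>0 .
\]
\end{prop}

\begin{proof}
Since $d_h/d_w-1=2\alpha_0/d_w<2a$, we can choose $\theta>d_h/d_w-1\ge0$ and $\delta\in(0,1)$ with $\theta+\delta<2a$. Fix $1\le k\le n$. As $2(n-1)a<1$ by \eqref{eq:exp}, we have
\begin{equation}\label{eq:theta}
(k-1)\theta+\delta<1,\qquad k\theta+\delta<2ka .
\end{equation}
For $x\in M$ and $u\in(0,1]$ let
\[
F(r)=\iint q_u(x,y)\,q_u(x,y')\,G_r(y,y')^k\,\mu(\mathrm dy)\mu(\mathrm dy').
\]
We have $\partial_rG_r=-q_r/2$, and $G_r\lesssim r^{-\theta}$ by \eqref{K3}. Differentiate, bound $G_r^{k-1}$ by its supremum, and use the semigroup property:
\[
|F'(r)|\lesssim r^{-(k-1)\theta}q_{r+2u}(x,x)\lesssim r^{-(k-1)\theta}(r+u)^{-1-\theta}\le r^{\delta-1}u^{-k\theta-\delta}.
\]
The last step uses the first inequality in \eqref{eq:theta}. Hence $|F(r)-F(r')|\lesssim|r-r'|^\delta u^{-k\theta-\delta}$.

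For $z=(t,\eps)\in\R\times(0,1]$ put $X_z=H_k(Y^\eps_t,C_\eps)$, and let $D=X_z-X_{z'}$. By \eqref{eq:cov},
\[
\E|S_uD(x)|^2=k!\,\big(F(2\eps)+F(2\eps')-2F(|t-t'|+\eps+\eps')\big)\lesssim|z-z'|^\delta u^{-k\theta-\delta}.
\]
Let $p\ge2$. H\"older's inequality and \eqref{K3} give $\|S_{2u}D\|_\infty\lesssim u^{-(1+\theta)/p}\|S_uD\|_{L^p(\mu)}$. Since $\|S_tD\|_\infty$ is non-increasing in $t$,
\[
\|D\|_{-k\alpha}\lesssim\sum_{u=2^{-j},\ j\ge1}u^{ka-(1+\theta)/p}\|S_uD\|_{L^p(\mu)} .
\]
The variable $S_uD(x)$ lies in the $k$-th chaos. By Minkowski, Fubini and hypercontractivity,
\[
\E\big[\|D\|_{-k\alpha}^p\big]^{1/p}\lesssim|z-z'|^{\delta/2}\sum_{u=2^{-j},\ j\ge1}u^{ka-(k\theta+\delta)/2-(1+\theta)/p}.
\]
For large $p$ the sum converges by \eqref{eq:theta}, and $p\delta/2>2$. Kolmogorov's criterion gives a modification of $X$ that is uniformly continuous on each $[-T,T]\times(0,1]$. It therefore extends continuously to $\eps=0$, and we let $Y^{:k:}_t=X_{(t,0)}$ and $Y=Y^{:1:}$.

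Letting $\eps'\downarrow0$ in $S_\eps Y^{\eps'}_t=Y^{\eps+\eps'}_t$ gives $S_\eps Y_t=Y^\eps_t$ almost surely. So $H_k(S_\eps Y_t,C_\eps)$ is another continuous modification of $X_{(t,\eps)}$ for $\eps>0$, and the two are indistinguishable. Stationarity is inherited from $Y^\eps$.
\end{proof}

From now on $Y^\eps=S_\eps Y$. For $s\le t$, almost surely,
\begin{equation}\label{eq:mildY}
S_\eps(Y_t-S_{t-s}Y_s)(x)=\int_s^t\int_Mq_{t-r+\eps}(x,y)\,\xi(\mathrm dr,\mathrm dy),
\end{equation}
which says that $Y$ is a mild solution of the linear equation.

\begin{remark}
Mollifying with $P_\eps$, as in \cite{CY}, and using the variance as counterterm gives the same Wick powers, because $H_k(e^\eps y,e^{2\eps}c)=e^{k\eps}H_k(y,c)$. Also, $Y_0$ is independent of the noise after time $0$. By Fubini one may therefore freeze $Y_0$ at almost any deterministic value, which is the form of the splitting used in \cite{CY}.
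\end{remark}

\section{Solution theory for the remainder equation}\label{sec:solution}

In this section $\W$ is a deterministic driver on $[0,\infty)$. A driver given on $[0,T]$ is extended as a constant. Put
\[
\Psi_s=\sum_{k=0}^n\binom nkv_s^{n-k}W^k_s,\qquad\mathcal I_t(v,\W)=\int_0^tS_{t-s}\Psi_s\dd s .
\]
For $T\le1$, let $\mathcal X_T$ be the Banach space of continuous $v:(0,T]\to\Cg$ with
\[
\|v\|_{\mathcal X_T}=\sup_{0<t\le T}t^b|v_t|_t<\infty .
\]

\begin{definition}\label{def:solution}
A \emph{solution} on $[0,T]$ with data $(v_0,\W)$, where $v_0\in\B\beta$, is a continuous map $v:(0,T]\to\Cg$ with $\|v\|_{\mathcal X_{T\wedge1}}<\infty$ such that $v_t=S_tv_0-\mathcal I_t(v,\W)$ for $0<t\le T$.
\end{definition}

The next lemma shows that the integral converges in $\Cg$. By the semigroup property, if $v$ is a solution and $s<T$, then $v_{s+\cdot}$ is a solution with data $(v_s,\W_{s+\cdot})$. We call this \emph{restarting} at time $s$.

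\subsection{Local well-posedness}

\begin{lemma}\label{lem:duhamel}
Let $T\le1$ and $\rho\ge1$. Suppose that $v,\tilde v\in\mathcal X_T$ and the drivers $\W,\tilde\W$ on $[0,T]$ all have norm at most $\rho$. Then $\mathcal I(v,\W)\in\mathcal X_T$, and for $t\le T$,
\begin{equation}\label{eq:duhamel}
|\mathcal I_t(v,\W)-\mathcal I_t(\tilde v,\tilde\W)|_t\le C\rho^{n-1}t^{1-nb}\big(\|v-\tilde v\|_{\mathcal X_T}+\|\W-\tilde\W\|_{[0,T]}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a product of $n-k$ elements of the unit ball of $\mathcal X_T$, so that $|f_s|_s\le s^{-(n-k)b}$. Let $\|h_s\|_{-k\alpha}\le1$. By \eqref{eq:schauder} with $\tau=t$ and $r=t-s$, and the substitution $s=ut$,
\[
\int_0^t|S_{t-s}(f_sh_s)|_t\dd s\lesssim t^{1-ka-(n-k)b}\int_0^1(1-u)^{-g}\big(u\wedge(1-u)\big)^{-ka}u^{-(n-k)b}\dd u\lesssim t^{1-nb}.
\]
The integral is finite because $ka+(n-k)b\le nb<1$ and $g+ka<1$. Each term of $\Psi$ is multilinear in at most $n$ factors from $v$ and $\W$, so \eqref{eq:duhamel} follows. The same substitution, \eqref{eq:cont} and dominated convergence show that $t\mapsto\mathcal I_t(v,\W)$ is continuous in $\Cg$.
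\end{proof}

\begin{prop}\label{prop:local}
On any interval there is at most one solution with given data. For each $\rho\ge1$ there is $T\in(0,1]$ such that a solution exists on $[0,T]$ whenever $\|v_0\|_{-\beta}+\|\W\|_{[0,1]}\le\rho$. On this set of data, $(v_0,\W)\mapsto v$ is Lipschitz with values in $\mathcal C([0,T];\B\beta)$.
\end{prop}

\begin{proof}
By \eqref{eq:smooth}, $|S_tv_0|_t\lesssim\|S_{t/2}v_0\|_\infty$, so $\|S_\cdot v_0\|_{\mathcal X_T}\le C_0\|v_0\|_{-\beta}$ for some $C_0\ge1$. By \eqref{eq:duhamel}, on arguments of norm at most $2C_0\rho$ the map $\mathcal I$ is Lipschitz into $\mathcal X_T$ with constant $C\rho^{n-1}T^{1-(n-1)b}$. Choose $T$ to make this at most $1/3$. Since $\mathcal I(0,0)=0$, the map $v\mapsto S_\cdot v_0-\mathcal I(v,\W)$ is a contraction of the ball of radius $2C_0\rho$ in $\mathcal X_T$. Its fixed point is Lipschitz in the data.

As $nb<1$, \eqref{eq:duhamel} also gives $\|\mathcal I_t\|_\infty\to0$ as $t\downarrow0$, and shows that $\mathcal I$ is Lipschitz into $\mathcal C([0,T];\CM)$. This yields the last assertion.

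Finally, two solutions with the same data agree on a short interval by \eqref{eq:duhamel}. Restarting at the last time up to which they agree shows that they agree everywhere.
\end{proof}

\subsection{Global solution and coming down from infinity}

For the rest of the paper $n\ge3$ is odd. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:gain}
There are constants $c\in(0,1/n]$ and $K\ge1$ with the following property. Let $v$ be a solution on $[0,T]$ with $T\le1$, and put $N=1+\|\W\|_{[0,T]}$. Let $0<t_0<t\le T$ and $R>0$ satisfy
\begin{equation}\label{eq:large}
R^{1-(n-1)a}\ge KN,\qquad(t-t_0)R^{n-1}\ge K,
\end{equation}
and put $\tau=cR^{1-n}$. If $|v_s|_\tau\le R$ for all $s\in[t_0,t]$, then $|v_t|_\tau\le(1-\frac1{2n})R$.
\end{lemma}

\begin{proof}
Below, implicit constants do not depend on $c$ or $K$. Put $\lambda=nR^{n-1}$ and $\ell=t-t_0$. Then $\lambda\tau=nc\le1$, $\lambda\ell\ge K$ and $\tau\le\ell$.

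The path $s\mapsto S_{t-s}v_s=S_tv_0-\int_0^sS_{t-r}\Psi_r\dd r$ is absolutely continuous in $\Cg$. Multiply it by $e^{-\lambda(t-s)}$, differentiate, and integrate over $[t_0,t]$. This gives
\begin{equation}\label{eq:mass}
v_t=e^{-\lambda\ell}S_\ell v_{t_0}+\int_0^\ell e^{-\lambda r}S_r(\lambda v-v^n)_{t-r}\dd r-\sum_{k=1}^n\binom nk\int_0^\ell e^{-\lambda r}S_r(v^{n-k}W^k)_{t-r}\dd r .
\end{equation}
We bound the three terms in the norm $|\cdot|_\tau$. By \eqref{eq:smooth}, the first is at most $Ce^{-K}R$.

The function $x\mapsto\lambda x-x^n$ is odd and increasing on $[-R,R]$, so $\|\lambda v_s-v_s^n\|_\infty\le\lambda R-R^n=(1-\frac1n)\lambda R$. By \eqref{eq:smooth}, the second term is at most
\[
\Big(1-\frac1n\Big)R\int_0^\infty\lambda e^{-\lambda r}\big(1+C(\tau/r)^g\big)\dd r\le\Big(1-\frac1n+Cc^g\Big)R .
\]

For the third term apply \eqref{eq:schauder} with $s=\tau$, and split the integral at $r=\tau$. Since $g+ka<1$ and $\tau\le1/\lambda$, the $k$-th summand is at most
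\[
CNR^{n-k}\int_0^\infty e^{-\lambda r}\big(1+(\tau/r)^g\big)(r\wedge\tau)^{-ka}\dd r\lesssim NR^{n-k}\,\frac{\tau^{-ka}}\lambda\le R\Big(\frac{N\tau^{-a}}R\Big)^k .
\]
By \eqref{eq:large}, $N\tau^{-a}/R=c^{-a}NR^{(n-1)a-1}\le c^{-a}/K$. So for $K\ge c^{-a}$,
\[
|v_t|_\tau\le\Big(1-\frac1n+Cc^g+Ce^{-K}+\frac{Cc^{-a}}K\Big)R .
\]
Choose first $c$ small and then $K$ large.
\end{proof}

\begin{prop}[Coming down from infinity]\label{prop:cdi}
There are $C,\kappa>0$ such that every solution on $[0,T]$, for any $T>0$ and any $v_0$, satisfies
\begin{equation}\label{eq:cdi}
|v_t|_{\bar t}\le C\big(1+\|\W\|_{[t-\bar t,\,t]}\big)^\kappa\ \bar t^{\,-\frac1{n-1}},\qquad0<t\le T,\quad\bar t=t\wedge1 .
\end{equation}
\end{prop}

\begin{proof}
After restarting at time $t-\bar t$, it suffices to prove the bound at $t=T\le1$. Let $N,c,K$ be as in Lemma \ref{lem:gain}, and put $m=1/(n-1)$. Fix $\eta\in(0,1)$ so close to $1$ that $\eta^{-g-m}(1-\frac1{2n})<1$. Define $A\ge1$ by $A^{1-(n-1)a}=KN/(1-\eta)$, and set
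\[
R_s=As^{-m},\qquad\tau_s=cR_s^{1-n}=cA^{1-n}s .
\]
We claim that $|v_s|_{\tau_s}<R_s$ on $(0,T]$. This holds for small $s$, because $|v_s|_{\tau_s}\le s^{-b}\|v\|_{\mathcal X_T}$ and $b<m$. If the claim fails, there is by continuity a first time $t$ with $|v_t|_{\tau_t}=R_t$.

Put $t_0=\eta t$, $R=R_{t_0}$ and $\tau=\tau_{t_0}$. For $s\in[t_0,t]$ we have $|v_s|_\tau\le|v_s|_{\tau_s}\le R_s\le R$. Condition \eqref{eq:large} holds because $R\ge A$ and $(t-t_0)R^{n-1}\ge(1-\eta)A^{n-1}\ge K$. By \eqref{eq:alg} and Lemma \ref{lem:gain},
\[
R_t=|v_t|_{\tau_t}\le\eta^{-g}|v_t|_\tau\le\eta^{-g}\Big(1-\frac1{2n}\Big)R=\eta^{-g-m}\Big(1-\frac1{2n}\Big)R_t<R_t .
\]
This contradiction proves the claim. By \eqref{eq:alg} again, $|v_T|_T\le(A^{n-1}/c)^gAT^{-m}$, which is \eqref{eq:cdi} with $\kappa=\frac{1+(n-1)g}{1-(n-1)a}$.
\end{proof}

\begin{corollary}\label{cor:global}
For all data $(v_0,\W)$ there is a unique solution on $[0,\infty)$. For each $T$, the map $(v_0,\W|_{[0,T]})\mapsto v\in\mathcal C([0,T];\B\beta)$ is Lipschitz on bounded sets.
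\end{corollary}

\begin{proof}
Fix $T$ and a bounded set of data on $[0,T]$. Proposition \ref{prop:local} gives solutions up to a common time $T_1>0$. By \eqref{eq:cdi}, $\|v_t\|_{-\beta}\le\|v_t\|_\infty$ is uniformly bounded for $t\in[T_1/2,T]$ as long as the solution exists. So Proposition \ref{prop:local} applies from every such time, with a common existence time and Lipschitz constant. Solutions on overlapping intervals glue by uniqueness, and a bounded number of steps covers $[0,T]$.
\end{proof}

\section{The solution as a Markov process and its invariant measure}\label{sec:markov}

We work on the event of probability one from Proposition \ref{prop:wick}. For $0\le s\le t$ and $\psi\in\B\beta$ define
\[
\phi_{s,t}(\psi)=Y_t+v_{t-s},\qquad\text{where $v$ is the solution with data }(\psi-Y_s,\Y_{s+\cdot}).
\]
Thus $\phi_t=\phi_{0,t}(\phi_0)$. Let $\mathcal F_{s,t}$ be the completed $\sigma$-field generated by the noise on $[s,t]\times M$.

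\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item[(a)] $\phi_{s,t}(\psi)$ is continuous in $(t,\psi)$, and $\phi_{t,u}\circ\phi_{s,t}=\phi_{s,u}$ for $s\le t\le u$.
\item[(b)] The law of $\phi_{s,s+t}(\psi)$ does not depend on $s$.
\item[(c)] $\phi_{s,t}(\psi)$ is $\mathcal F_{s,t}$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Corollary \ref{cor:global} and restarting. Part (b) follows from the stationarity of $\Y$.

For (c), take $s=0$ to lighten the notation. Let $v^\eps$ be the solution with data $(S_\eps(\psi-Y_0),\Y^\eps)$, and put $\phi^\eps=Y^\eps+v^\eps$. By Proposition \ref{prop:wick} and Corollary \ref{cor:global}, $\phi^\eps_t\to\phi_{0,t}(\psi)$ almost surely. By \eqref{eq:hermite},
\begin{equation}\label{eq:approx}
\phi^\eps_t=S_{t+\eps}\psi+Z^\eps_t-\int_0^tS_{t-r}H_n(\phi^\eps_r,C_\eps)\dd r,\qquad Z^\eps_t=Y^\eps_t-S_tY^\eps_0 .
\end{equation}
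By \eqref{eq:hermite} again, $\phi^\eps-Z^\eps=v^\eps+S_\cdot Y^\eps_0$ is the solution with initial value $S_\eps\psi$ and driver $(H_k(Z^\eps,C_\eps))_{k=1}^n$. Hence $\phi^\eps_t$ is a continuous function of $Z^\eps|_{[0,t]}\in\mathcal C([0,t];\CM)$, by Corollary \ref{cor:global}. That path is $\mathcal F_{0,t}$-measurable by \eqref{eq:mildY}, and (c) follows.
\end{proof}

Equation \eqref{eq:approx} is the mollified and renormalized form of \eqref{eq:phi}. By Gronwall's lemma it has only one solution in $\mathcal C([0,T];\CM)$. So the limit $\phi$ depends neither on $Y_0$ nor on the auxiliary exponents.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Propositions \ref{prop:wick} and \ref{prop:local}, neither of which uses the parity of $n$. Part (ii) follows from Corollary \ref{cor:global} and \eqref{eq:cdi}.

For (iii), let $\mathbf P_tf(\psi)=\E f(\phi_{0,t}(\psi))$ for bounded Borel $f$ on $\B\beta$. By Lemma \ref{lem:flow}, $\phi_{s+t}=\phi_{s,s+t}(\phi_s)$, where $\phi_s$ is $\mathcal F_{-\infty,s}$-measurable and the random continuous map $\phi_{s,s+t}$ is independent of $\mathcal F_{-\infty,s}$. Together with (b), this gives
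\[
\E\big[f(\phi_{s+t})\mid\mathcal F_{-\infty,s}\big]=\mathbf P_tf(\phi_s).
\]
So $\phi$ is a time-homogeneous Markov process. By (a) and dominated convergence, $\mathbf P_tf(\psi)$ is continuous in $(t,\psi)$ whenever $f$ is continuous. The semigroup is therefore Feller and stochastically continuous.

For $t\ge1$ write $\phi_t=Y_t+v_t$. The law of $Y_t$ on the Polish space $\B\beta$ does not depend on $t$. By \eqref{eq:cdi}, $|v_t|_1\le C(1+\|\Y\|_{[t-1,t]})^\kappa$, and the law of the right side does not depend on $t$ either. By Arzel\`a--Ascoli, balls of $\Cg$ are relatively compact in $\CM$, hence in $\B\beta$. So the laws of $\phi_t$, $t\ge1$, are tight, and Krylov--Bogoliubov gives an invariant probability measure.

For (iv), take $\beta=\sigma$ if $\sigma<d_w/n$. Otherwise the inclusion $\B\beta\subset\B\sigma$ is a continuous injection of Polish spaces, and so is a Borel isomorphism onto a Borel subset \cite[Section 15.A]{Kec}. The process and its invariant measure from (iii) can then be regarded as living on $\B\sigma$.
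\end{proof}

\begin{remark}\label{rem:all}
For $\sigma\ge d_w/n$ the transition function can be extended to every $\psi\in\B\sigma$. By \eqref{eq:cdi}, for each $t>0$ the laws $\mathbf P_t(\psi',\cdot)$, $\psi'\in\B\beta$, are tight. So the points
\[
\pi_i(\psi)=\big(\mathbf P_{1/j}(S_{1/i}\psi,\cdot)\big)_{j\ge1},\qquad i\ge1,
\]
lie in a fixed compact metrizable space and depend continuously on $\psi$. Their set of limit points is closed and non-empty. It meets an open set $U$ exactly when $\limsup_i\operatorname{dist}(\pi_i(\psi),U^c)>0$, which is a Borel condition on $\psi$. The Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Kec} then selects a limit point $(\pi^j(\psi))_{j\ge1}$ that is Borel in $\psi$. By the Feller property, $\pi^j(\psi)\mathbf P_{t-1/j}$ does not depend on $j\ge1/t$. This defines a transition function on $\B\sigma$ that extends $\mathbf P_t$ and has the same invariant measures. For $\psi\notin\B\beta$ we claim neither uniqueness of the extension nor continuity at $t=0$.
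\end{remark}

\begin{thebibliography}{DPD03}
\bibitem[BB16]{BB} I. Bailleul and F. Bernicot, \emph{Heat semigroup and singular PDEs}, J. Funct. Anal. 270 (2016).
\bibitem[CG25]{CG} I. Chevyrev and M. Gubinelli, \emph{Large field problem in coercive singular PDEs}, arXiv:2510.20716.
\bibitem[COW22]{COW} I. Chevyrev, T. Oh and Y. Wang, \emph{Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity}, arXiv:2205.14488.
\bibitem[CY26]{CY} H. Chen and Y. Yang, \emph{Wick renormalized parabolic stochastic quantization equations on rough metric measure spaces}, arXiv:2605.05442.
\bibitem[DPD03]{DPD} G. Da Prato and A. Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003).
\bibitem[DPZ96]{DPZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.
\bibitem[GIP15]{GIP} M. Gubinelli, P. Imkeller and N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015).
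\bibitem[Hai14]{Hai} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014).
\bibitem[Hos23]{Hos} M. Hoshino, \emph{A semigroup approach to the reconstruction theorem and the multilevel Schauder estimate}, arXiv:2310.07396.
\bibitem[Kec95]{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[MoW20]{MoW} A. Moinat and H. Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, Comm. Pure Appl. Math. 73 (2020).
\bibitem[MW17]{MW} J.-C. Mourrat and H. Weber, \emph{Global well-posedness of the dynamic $\Phi^4$ model in the plane}, Ann. Probab. 45 (2017).
\bibitem[Nua06]{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem[OW19]{OW} F. Otto and H. Weber, \emph{Quasilinear SPDEs via rough paths}, Arch. Ration. Mech. Anal. 232 (2019).
\bibitem[PW81]{PW} G. Parisi and Y.-S. Wu, \emph{Perturbation theory without gauge fixing}, Sci. Sinica 24 (1981).
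\bibitem[RY99]{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem[Sat72]{Sat} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 21 (1972).
\bibitem[TW18]{TW} P. Tsatsoulis and H. Weber, \emph{Spectral gap for the stochastic quantization equation on the 2-dimensional torus}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).
\end{thebibliography}

\end{document}
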